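\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, margin = 2.54cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{Pauli-Hardy-Lieb-Thirring Inequalities for\\All Powers, All Moments and Many Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the sum of the negative eigenvalues of $|\sigma\cdot p_A|^{2s} - C_s/|x|^{2s} + V$ in three dimensions, with $C_s$ the critical Hardy constant, is controlled by $\int V_-^{1+3/(2s)} + (\int |B|^2)^{2s}$ for $1/2\le s<3/2$, and that this is false for $s<1/2$. The inequality of Bley and Fournais needed $s\le1$ and a third term involving $\|V_-\|_4$. With that term kept, we extend their inequality to $s>3/8$, and we show that for $s<3/8$ the sum can diverge for a field of finite energy. The upper bounds follow from one local estimate, valid for all $0<s<3/2$, all moments $\gamma>0$ and any number of critical singularities. As an application, relativistic matter with kinetic energy $|\sigma\cdot p_A|$ and a self-generated field is stable up to and including the critical charge $Z\alpha=2/\pi$, if $\alpha$ is small enough.
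\end{abstract}

\section{Introduction}
\subsection{Background on Hardy-Lieb-Thirring Inequalities}
The inequality of Lieb and Thirring \cite{LT} bounds the negative eigenvalues of $p^2+V$, $p=-i\nabla$, by an integral of $V_-=\max(0,-V)$. It was devised to prove stability of matter, and Daubechies \cite{D} extended it to fractional powers of $p^2$. Such bounds are empty for potentials that behave like $-|x|^{-2s}$, although the Hardy inequality \cite{H} states that on $\R^3$, for $0<s<3/2$ and $z\in\R^3$,
\begin{gather}
h_z[f]\equiv \||p|^sf\|_2^2-C_s\int\frac{|f(x)|^2}{|x-z|^{2s}}\,dx\ge0,\qquad C_s\equiv2^{2s}\frac{\Gamma[(3+2s)/4]^2}{\Gamma[(3-2s)/4]^2}.
\end{gather}
The constant $C_s$ is optimal. It turns out that the whole Hardy term can be subtracted from the kinetic energy: for $0<s<3/2$ and $\gamma>0$,
\begin{gather}
\Tr\left(|p|^{2s}-\frac{C_s}{|x-z|^{2s}}+V\right)_-^\gamma\le L_{s,\gamma}\int V_-^{\gamma+3/(2s)}\,dx.
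\label{HLT}
\end{gather}
This is due to Ekholm and Frank \cite{EF} for $s=1$, to Frank, Lieb and Seiringer \cite{FLS} for $s<1$, and to Frank \cite[Theorem 1.1]{F} in general. For $s\le1$ one may replace $p$ by $p_A=p-A$, thanks to diamagnetism \cite{FLS,F}. Frank's proof rests on the fact that for $0<t<s$ and $\varepsilon>0$,
\begin{gather}
\||p|^tf\|_2^2\le\varepsilon h_z[f]+C(s,t,\varepsilon)\|f\|_2^2,\qquad f\in H^s(\R^3),
\label{SSS}
\end{gather}
found by Solovej, S\o rensen and Spitzer \cite{SSS} for $s=1/2$ and generalized in \cite[Theorem 1.2]{F}. Versions of \eqref{HLT} for interacting particles are in \cite{LNP}, and substitutes for $\gamma=0$ are in \cite{DFLNN}.

\subsection{Earlier Results with Spin}
Let $\sigma$ be the vector of Pauli matrices, $B=\nabla\times A$, and $\cP_A\equiv\sigma\cdot p_A$, acting on $L^2(\R^3;\mathbb C^2)$. This operator can have zero modes \cite{LoY}, so eigenvalue bounds for it must involve $B$. Lieb, Loss and Solovej \cite{LLS} estimated $\Tr(\cP_A^2+V)_-$ through the field energy $\int|B|^2$. Bugliaro, Fefferman, Fr\"ohlich, Graf and Stubbe \cite{BFFGS} and Shen \cite{Sh} did so through a local magnetic length. See \cite{ES} for strong regular fields and \cite{FK} for two dimensions. Erd\H{o}s, Fournais and Solovej \cite{EFS} treated the relativistic operator with a subcritical Coulomb singularity.

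The critical singularity was reached by Bley and Fournais, whose work is our starting point. Their main result \cite[Theorem 1.1]{BF} is that, for $1/2\le s\le1$,
\begin{gather}
\Tr\left(|\cP_A|^{2s}-\frac{C_s}{|x|^{2s}}+V\right)_-\le C\left[\int V_-^{1+3/(2s)}+\left(\int|B|^2\right)^{2s}+\left(\int|B|^2\right)^{3/4}\left(\int V_-^4\right)^{1/4}\right].
\label{BF}
\end{gather}
For $0<s\le1$ they also bound the left side by $C\int(V_-^{1+3/(2s)}+|B|^{s+3/2})$ \cite[Theorem 1.2]{BF}, and they deduce the stability of the one-electron atom at critical charge. We know of no later improvement of these results.

For many particles, stability of relativistic matter at $Z\alpha=2/\pi$ was proved by Lieb and Yau \cite{LiY} for the kinetic energy $|p|$, and by Frank, Lieb and Seiringer \cite{FLS,FLS2} for $|p_A|$. The method of Lieb, Siedentop and Solovej \cite{LSS} allows one to pass from $|p_A|$ to $|\cP_A|$, but it spends a fraction of the kinetic energy, and so does not reach the critical charge.

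\subsection{Main Results}
Throughout, $0<s<3/2$, $\gamma>0$ and $3/2<q<\infty$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on these three numbers. The potential $V\in L^1_{\rm loc}$ is real and $A\in W^{1,q}_{\rm loc}(\R^3;\R^3)$; for $B\in L^q_{\rm loc}$ the latter is just a choice of gauge. Given distinct points $R_1,\dots,R_K$, set
\begin{gather}
\delta(x)\equiv\min_k|x-R_k|,\qquad d_k\equiv\min_{l\ne k}|R_k-R_l|,\qquad H\equiv|\cP_A|^{2s}-\frac{C_s}{\delta(x)^{2s}}+V,
\end{gather}
with $d_1=\infty$ if $K=1$. The operator in \eqref{BF} is the case $K=1$, $R_1=0$.

We regard $H$ as a quadratic form on those $\psi\in D(|\cP_A|^s)$ with $\int(\delta^{-2s}+|V|)|\psi|^2<\infty$, and compute $\Tr H_-^\gamma$ from its min-max values. These are the eigenvalues of the operator associated with the closure of the form, whenever that operator is defined and has discrete negative spectrum.

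\begin{theorem}[Two-Term Pauli-Hardy-Lieb-Thirring Inequality]
\label{thm.main}
If $s\gamma\ge q-3/2$, then
\begin{gather}
\Tr H_-^\gamma\le C\left[\int V_-^{\gamma+3/(2s)}\,dx+\left(\int|B|^q\,dx\right)^{2s\gamma/(2q-3)}+\sum_{k=1}^Kd_k^{-2s\gamma}\right].
\label{main}
\end{gather}
\end{theorem}
The choice $K=1$, $\gamma=1$, $q=2$ gives, for all $1/2\le s<3/2$,
\begin{gather}
\Tr\left(|\cP_A|^{2s}-\frac{C_s}{|x|^{2s}}+V\right)_-\le C\left[\int V_-^{1+3/(2s)}\,dx+\left(\int|B|^2\,dx\right)^{2s}\right].
\label{main.special}
\end{gather}
Thus the last term of \eqref{BF}, which for $s>1/2$ can be infinite while the other two are finite, may be deleted, and the restriction $s\le1$ may be dropped. The choice $q=s\gamma+3/2$ extends the second inequality of \cite{BF} to the full range of $s$ and $\gamma$ in \eqref{HLT}. For smaller values of $s\gamma$ a mixed term appears.

\begin{theorem}[Three-Term Pauli-Hardy-Lieb-Thirring Inequality]
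\label{thm.second}
Let $3/2-9/(4q)<s\gamma<q-3/2$ and $n\equiv2q/(2q-3)$. Then
\begin{align}
\Tr H_-^\gamma\le C\Bigg[&\int V_-^{\gamma+3/(2s)}\,dx+K\left(\frac1K\int|B|^q\,dx\right)^{2s\gamma/(2q-3)}\nonumber\\
&+\left(\int|B|^q\,dx\right)^{3/(2q)}\left(\int V_-^{n\gamma}\,dx\right)^{1/n}+\sum_{k=1}^Kd_k^{-2s\gamma}\Bigg].
\end{align}
\end{theorem}
Together with \eqref{main.special}, this shows that \eqref{BF} holds for all $3/8<s<3/2$. Neither threshold can be lowered.

\begin{theorem}[Optimality of the Thresholds]
\label{thm.sharp}
Let $K=1$ and $R_1=0$.
\begin{enumerate}
\item[(a)] If $s\gamma<q-3/2$, then \eqref{main} fails for every constant $C$.
\item[(b)] If $s\gamma<3/2-9/(4q)$, there is a smooth $A$ with $B\in L^q$ such that $\Tr H_-^\gamma=\infty$ for $V=0$.
\end{enumerate}
\end{theorem}
We do not decide the borderline case $s\gamma=3/2-9/(4q)$, which for \eqref{BF} is $s=3/8$.

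Theorems \ref{thm.main} and \ref{thm.second} come from a local estimate that assumes no global integrability of $B$. With $\cB(x,\rho)$ the open ball, define
\begin{gather}
\ell(x)\equiv\sup\Big\{\rho>0:\rho^{2q-3}\int_{\cB(x,\rho)}|B|^q\le1\Big\},\qquad
V^*(x)\equiv\sup_{\rho>0}\Big(\frac1{|\cB(x,\rho)|}\int_{\cB(x,\rho)}V_-^{3/(2s)}\Big)^{2s/3}.
\end{gather}
The magnetic length $\ell$ is essentially that of Shen \cite{Sh}. If $B=0$ then $\ell=\infty$, and its negative powers are zero.

\begin{theorem}[Local Pauli-Hardy-Lieb-Thirring Inequality]
\label{thm.local}
For all $0<s<3/2$, $\gamma>0$ and $q>3/2$,
\begin{gather}
\Tr H_-^\gamma\le C\left[\int V_-^{\gamma+3/(2s)}\,dx+\int\ell^{-3}\min\left\{\ell^{-2s},\,\delta^{-2s}+V^*\right\}^\gamma dx+\sum_{k=1}^Kd_k^{-2s\gamma}\right].
\label{local}
\end{gather}
\end{theorem}

Since the constants do not depend on $K$, we can treat bulk matter. Let
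\begin{gather}
V_c\equiv\sum_{1\le i<j\le N}\frac1{|x_i-x_j|}-\sum_{i=1}^N\sum_{k=1}^K\frac{Z_k}{|x_i-R_k|}+\sum_{1\le k<l\le K}\frac{Z_kZ_l}{|R_k-R_l|}.
\end{gather}
\begin{corollary}[Stability of Relativistic Matter with Spin at Critical Charge]
\label{cor.stability}
There is a universal $\alpha_0>0$ with the following property. If $0<\alpha\le\alpha_0$ and $0\le Z_k\alpha\le2/\pi$ for all $k$, then for all $N$, $K$, $R_1,\dots,R_K$, $m\ge0$ and $A\in H^1_{\rm loc}$,
\begin{gather}
\sum_{i=1}^N\left(\sqrt{\cP_{A,i}^2+m^2}-m\right)+\alpha V_c+\frac1{8\pi\alpha}\int|B|^2\,dx\ge-mN
\end{gather}
as a form on the antisymmetric product $\bigwedge^NC_0^\infty(\R^3;\mathbb C^2)$.
\end{corollary}
We have not computed $\alpha_0$, and we do not claim that it exceeds $1/137$.

\subsection{The Method of Proof}
The proof of \eqref{BF} uses a pull-out formula and the Birman-Koplienko-Solomyak inequality, both of which require $s\le1$. We instead assign to each open set $\Omega$ a local kinetic energy $E_\psi(\Omega)$, built from a local version of Peetre's $K$-functional of interpolation theory \cite{BL}. This energy is superadditive in $\Omega$, so it can be distributed among many balls at no cost.

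On a ball of radius at most $\ell$ the field is weak. We show that there $E_\psi(\Omega)$ controls the non-magnetic energy of a cut-off and gauge-transformed $\psi$, \emph{with constant one}, up to terms of lower order. These are absorbed by \eqref{SSS}, as in \cite{LNP} and \cite{BF}. We then cover space by such balls and apply \eqref{HLT} in each.

This gives an error $\ell^{-2s\gamma}$ per ball, which suffices for Theorem \ref{thm.main}. For Theorem \ref{thm.second} we use only a fraction of the kinetic energy in balls where the potential is weak, which reduces the error in proportion. This is a position-dependent relative of the running energy scale of \cite{LLS}. The counterexamples are assembled from exponentially decaying zero modes of a bounded field.

\subsection{The Structure of the Article}
Section 2 compares $|\cP_a|^{2s}$ with $|p|^{2s}$ for a localized vector potential $a$, and records the properties of $\ell$. Section 3 contains the localization. The results above are proved in Section 4. The zero modes are constructed in the appendix.

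\section{Basic Estimates}
We write $\langle y\rangle=(1+|y|^2)^{1/2}$ and $\|f\|_{H^t}=\|\langle p\rangle^tf\|_2$. Since $A\in L^3_{\rm loc}$, the operator $\cP_A$ is self-adjoint on $\{u\in L^2\cap H^1_{\rm loc}:\cP_Au\in L^2\}$. This standard fact follows from the Kato-Rellich theorem when $A$ has compact support, and by cutting off $u$ in general.

In the next two statements $a$ is a real vector field with
\begin{gather}
\operatorname{supp}a\subset\cB(0,2),\qquad\|a\|_{W^{1,q}(\R^3)}\le\Lambda,
\label{a}
\end{gather}
and constants may depend on $\Lambda$. By H\"older's inequality we may assume there that $q\le2$. We put $\eta\equiv1-3/(2q)\in(0,1/4]$.

\begin{lemma}[Multiplication by the Vector Potential]
\label{lem.mult}
For $0\le\tau\le1/2+2\eta$,
\begin{gather}
\|\sigma\cdot a\,f\|_{H^\tau}\le C\|f\|_{H^{\tau+1-\eta}}.
\end{gather}
\end{lemma}
\begin{proof}
We have $\|a\|_{q^*}\le C$, where $3/q^*=3/q-1=1-2\eta$. The H\"older and Sobolev inequalities give $\||a|f\|_2\le C\|f\|_{H^{1-2\eta}}$, which settles $\tau=0$. For $\tau=1/2+2\eta=5/2-3/q$ we use the embedding $W^{1,q}\subset H^\tau$ and
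\begin{gather*}
\|\sigma\cdot a\,f\|_{W^{1,q}}\le C\left(\|a\|_{W^{1,q}}\|f\|_\infty+\|a\|_{q^*}\|\nabla f\|_3\right)\le C\|f\|_{H^{3/2+\eta}}.
\end{gather*}
Interpolation gives the values in between.
\end{proof}

For $s\le1$, estimates of the following type are the content of Estimates I and II in \cite{BF}. We give a different proof, and go beyond $s=1$.

\begin{theorem}[Comparison Estimate]
\label{thm.compare}
For each $0<s<3/2$ we have $D(|\cP_a|^s)=H^s$, and there is $t\in[0,s)$, depending only on $s$ and $q$, such that
\begin{gather}
\left|\,\||\cP_a|^sf\|_2^2-\||p|^sf\|_2^2\,\right|\le C\|f\|_{H^t}^2,\qquad f\in H^s.
\end{gather}
\end{theorem}
\begin{proof}
By Lemma \ref{lem.mult}, $\cP_a$ is self-adjoint on $H^1$. Let $0\le\tau<1/2$ and $f\in H^{1+\tau}$. Expanding the square and using the lemma again,
\begin{align}
\left|\,\||p|^\tau\cP_af\|_2^2-\||p|^{1+\tau}f\|_2^2\,\right|&\le2\|f\|_{H^{1+\tau-\eta/2}}\|\sigma\cdot a\,f\|_{H^{\tau+\eta/2}}+\|\sigma\cdot a\,f\|_{H^\tau}^2\nonumber\\
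&\le C\|f\|^2_{H^{1+\tau-\eta/2}}.
\label{square}
\end{align}

Suppose first that $s\le1$. For $\tau=0$, \eqref{square} says that $\pm(\cP_a^2-p^2)\le c_1\langle p\rangle^{2-\eta}$. Put $F_\pm(p)=p^2+c_2\pm c_1\langle p\rangle^{2-\eta}$, with $c_2>0$ so large that $F_-\ge\langle p\rangle^2/2$. Operator monotonicity of $x\mapsto x^s$ yields
\begin{gather*}
F_-(p)^s\le(\cP_a^2+c_2)^s\le F_+(p)^s,
\end{gather*}
which also identifies the form domain as $H^s$. Now $|F_\pm(p)^s-|p|^{2s}|\le C\langle p\rangle^{2s-\eta}$, and $0\le(x+c_2)^s-x^s\le c_2^s$ for $x\ge0$. The claim follows with $t=\max(0,s-\eta/2)$.

Now let $s=1+\tau$ with $0<\tau<1/2$. By the first part, $f\in D(|\cP_a|^s)$ if and only if $f\in H^1$ and $\cP_af\in H^\tau$. Every $f\in H^s$ has this property, and $\|\cP_af\|_{H^{t'}}\le C\|f\|_{H^{1+t'}}$ for $0\le t'\le\tau$. Conversely, suppose that $f$ has the property and lies in $H^m$, $1\le m<s$. Then $\sigma\cdot a\,f\in H^{m-1+\eta}$, so $f\in H^{\min(s,m+\eta)}$. After finitely many steps we get $f\in H^s$. Finally, the first part applied to $\cP_af$ gives some $t'<\tau$ with
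\begin{gather*}
\left|\,\||\cP_a|^sf\|_2^2-\||p|^\tau\cP_af\|_2^2\,\right|\le C\|\cP_af\|_{H^{t'}}^2\le C\|f\|_{H^{1+t'}}^2,
\end{gather*}
and \eqref{square} completes the proof.
\end{proof}

We return to a general $q>3/2$. Properties like the following are familiar from \cite{BFFGS,Sh}.

\begin{lemma}[Estimates on the Magnetic Length]
\label{lem.length}
If $B\ne0$, then $\ell$ is positive, finite and $1$-Lipschitz, and
\begin{gather}
\sup_x\ell(x)^{3-2q}\le\int|B|^q\,dx,\qquad\int\ell^{-2q}\,dx\le C\int|B|^q\,dx.
\end{gather}
\end{lemma}
\begin{proof}
The function $\rho\mapsto\rho^{2q-3}\int_{\cB(x,\rho)}|B|^q$ is continuous and nondecreasing, with limits $0$ and $\infty$. Hence $0<\ell(x)<\infty$ and $\int_{\cB(x,\ell(x))}|B|^q=\ell(x)^{3-2q}$, which gives the first bound. The inclusion $\cB(y,\rho-|x-y|)\subset\cB(x,\rho)$ gives $\ell(y)\ge\ell(x)-|x-y|$.

For the second bound we may assume $B\in L^q$, so that $\ell_0\equiv\inf\ell>0$. For $m=0,1,\dots$ in turn, select a maximal family of balls $\cB(y,\ell(y))$ with $2^m\ell_0\le\ell(y)<2^{m+1}\ell_0$ that are disjoint from each other and from those already selected. Each ball $\cB(x,\ell(x))$ meets a selected ball with $\ell(y)\le2\ell(x)$, and then $\ell(y)+|x-y|\le5\ell(x)$. Summing over the selected centers,
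\begin{gather*}
\int\ell^{-2q}\,dx\le C\sum_y\int\frac{dx}{(\ell(y)+|x-y|)^{2q}}\le C\sum_y\ell(y)^{3-2q}\le C\int|B|^q\,dx.\qedhere
\end{gather*}
\end{proof}

\section{The Localization and an Estimate on the Trace}
For $\psi\in D(|\cP_A|^s)$, an open set $\Omega$ and $\lambda>0$, define
\begin{gather}
G_\psi(\Omega,\lambda)\equiv\inf_{u\in D(\cP_A^2)}\int_\Omega\left(|\psi-u|^2+\lambda^{-4}|\cP_A^2u|^2\right)dx,
\label{G}\\
E_\psi(\Omega)\equiv\kappa_s\int_0^\infty G_\psi(\Omega,\lambda)\lambda^{2s-1}\,d\lambda,\qquad\kappa_s^{-1}\equiv\int_0^\infty\frac{\lambda^{2s-1}}{1+\lambda^4}\,d\lambda.
\end{gather}

\begin{lemma}[Superadditivity of the Local Energy]
\label{lem.super}
We have $E_\psi(\R^3)=\||\cP_A|^s\psi\|_2^2$. If $c_i\ge0$ are countably many numbers with $\sum_ic_i1_{\Omega_i}\le1$, then $\sum_ic_iE_\psi(\Omega_i)\le E_\psi(\R^3)$.
\end{lemma}
\begin{proof}
Minimizing in a spectral representation of $\cP_A$ gives $G_\psi(\R^3,\lambda)=(\psi,\cP_A^4(\cP_A^4+\lambda^4)^{-1}\psi)$, and the first claim follows by integration. For the second, use the minimizer for $\R^3$ as a trial function for every $\Omega_i$.
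\end{proof}

\begin{theorem}[Local Hardy Inequality for Powers of the Pauli Operator]
\label{thm.ball}
Let $\Omega=\cB(z,\rho)$, with $\rho$ finite and $\rho\le\ell(z)$. Let $\chi\in C_0^\infty(\cB(z,3\rho/4))$ satisfy $0\le\chi\le1$ and $\rho|\nabla\chi|+\rho^2|\Delta\chi|\le\Lambda'$. There is a real function $\theta$ on $\Omega$ such that, for every $\psi\in D(|\cP_A|^s)$, the function $f\equiv\chi e^{-i\theta}\psi$ belongs to $H^s$ and
\begin{gather}
E_\psi(\Omega)\ge\frac12h_z[f]+C_s\int\frac{|f|^2}{|x-z|^{2s}}\,dx-\frac C{\rho^{2s}}\int_\Omega|\psi|^2\,dx.
\label{ball}
\end{gather}
Here $C$ depends only on $s$, $q$ and $\Lambda'$.
\end{theorem}
Note that the first two terms on the right add up to at least $\frac12\||p|^sf\|_2^2$.
\begin{proof}
By translation and scaling we take $\Omega$ to be the unit ball, so that $\|B\|_{L^q(\Omega)}\le1$. We write $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega)$.

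\emph{Step 1: the gauge.} On the unit ball, a divergence-free field $B\in L^q$ is the curl of some $a\in W^{1,q}(\Omega)$ with $\|a\|_{W^{1,q}(\Omega)}\le C\|B\|_{L^q(\Omega)}$ \cite[Section 3]{CM}. Extend $a$ to $\R^3$ so that \eqref{a} holds with $\Lambda=\Lambda(q)$. On $\Omega$ we have $A-a=\nabla\theta$ for a real $\theta\in W^{2,q}(\Omega)$. As $\nabla\theta\in L^3(\Omega)$, multiplication by $e^{-i\theta}$ preserves $H^1(\Omega)$. Hence, if $u\in D(\cP_A^2)$ and $v=e^{-i\theta}u$, then $v$ and $\cP_av=e^{-i\theta}\cP_Au$ lie in $H^1(\Omega)$, and $\cP_a^2v=e^{-i\theta}\cP_A^2u$ on $\Omega$.

\emph{Step 2: cutting off a trial function.} Put $X=\|\cP_A^2u\|_\Omega$ and $Y=\|u\|_\Omega$. Fix a real $\varphi\in C_0^\infty(\Omega)$ equal to $1$ on $\cB(0,3/4)$. Integration by parts gives
\begin{gather*}
\|\cP_a(\varphi v)\|_2^2=\re(\varphi^2v,\cP_a^2v)+\||\nabla\varphi|v\|_2^2\le C(XY+Y^2).
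\end{gather*}
By \eqref{square} with $\tau=0$, the graph norm of $\cP_a$ is equivalent to the $H^1$ norm. So $\|\varphi v\|_{H^1}^2$, and with it $\|(p-a)(\varphi v)\|_2^2$, obeys the same bound. Both $\chi v$ and $\cP_a(\chi v)$ are in $H^1(\R^3)$, so $\chi v\in D(\cP_a^2)$, and
\begin{gather}
\cP_a^2(\chi v)=\chi\cP_a^2v-2i\nabla\chi\cdot(p-a)v-(\Delta\chi)v.
\label{commutator}
\end{gather}
By Young's inequality, for $0<\varepsilon\le1$,
\begin{gather}
\|\cP_a^2(\chi v)\|_2^2\le\left(X+C\sqrt{XY}+CY\right)^2\le(1+\varepsilon)X^2+C\varepsilon^{-3}Y^2.
\label{cut}
\end{gather}

\emph{Step 3: integration over $\lambda$.} Let $\widetilde G(\lambda)$ be the infimum \eqref{G} with $\psi$, $A$, $\Omega$ replaced by $f$, $a$, $\R^3$. Since $u=0$ is allowed in \eqref{G}, we may restrict the infimum defining $G_\psi(\Omega,\lambda)$ to those $u$ with $\|\psi-u\|_\Omega\le\|\psi\|_\Omega$. For them $Y\le2\|\psi\|_\Omega$. We use $\chi v$ as a trial function for $\widetilde G$, note that $\|f-\chi v\|_2\le\|\psi-u\|_\Omega$, and apply \eqref{cut} with $\varepsilon=\lambda^{-s/5}$. This gives
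\begin{gather}
\widetilde G(\lambda)\le(1+\lambda^{-s/5})G_\psi(\Omega,\lambda)+C\lambda^{3s/5-4}\|\psi\|_\Omega^2\qquad(\lambda\ge1).
\label{GG}
\end{gather}
The last term is integrable against $\lambda^{2s-1}$ on $[1,\infty)$, because $13s/5<4$. As also $\widetilde G\le\|f\|_2^2$, the spectral formula in the proof of Lemma \ref{lem.super} shows that $f\in D(|\cP_a|^s)=H^s$. Moreover, for all $\lambda>0$,
\begin{gather*}
G_\psi(\Omega,\lambda)\ge(1-\lambda^{-s/5})\widetilde G(\lambda)-C\lambda^{3s/5-4}1_{\{\lambda\ge1\}}\|\psi\|_\Omega^2.
\end{gather*}
For $\lambda\ge1$ this follows from \eqref{GG}, and for $\lambda<1$ the right side is not positive. We integrate, and then apply Theorem \ref{thm.compare} with the powers $s$ and $9s/10$. For some $0<t<s$,
\begin{align*}
E_\psi(\Omega)&\ge\||\cP_a|^sf\|_2^2-C\||\cP_a|^{9s/10}f\|_2^2-C\|\psi\|_\Omega^2\\
&\ge\||p|^sf\|_2^2-C\||p|^tf\|_2^2-C\|\psi\|_\Omega^2.
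\end{align*}
By \eqref{SSS}, $C\||p|^tf\|_2^2\le\frac12h_0[f]+C'\|\psi\|_\Omega^2$, and \eqref{ball} follows.
\end{proof}

We next choose the balls. Let $\delta_2(x)$ be the second smallest of the numbers $|x-R_k|$, counted with multiplicity, with $\delta_2=\infty$ if $K=1$. Put
\begin{gather}
r\equiv\min(\ell,\delta_2).
\end{gather}
We exclude the case in which $K=1$ and $B=0$, where our upper bounds follow from \eqref{HLT}. Then $r$ is positive, finite and $1$-Lipschitz. For $1\le k\le K$ put $x_k=R_k$, $r_k=r(R_k)\le d_k$, and
\begin{gather}
\Omega_k=\cB(R_k,r_k/2),\qquad\Omega_k'=\cB(R_k,r_k/16),\qquad\Omega_k''=\cB(R_k,r_k/32).
\end{gather}
The $\Omega_k$ are disjoint, and $\delta(x)=|x-R_k|\le r(x)$ on $\Omega_k$. We fix $\zeta\in C_0^\infty(\cB(0,3/4))$ with $0\le\zeta\le1$ and $\zeta=1$ on $\cB(0,1/2)$. Below, $k$ labels the centers, $j$ runs over a further countable set $J$, and $i$ runs over both.

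\begin{lemma}[Covering Lemma]
\label{lem.cover}
There are points $x_j$ and balls $\Omega_j=\cB(x_j,r_j/20)$, where $r_j=r(x_j)$, with these properties.
\begin{enumerate}
\item[(i)] We have $r_j\le9\delta(x_j)$, and $\Omega_j$ meets none of the $\Omega_k'$.
\item[(ii)] No point lies in more than $N_0$ of the $\Omega_j$, where $N_0$ is universal.
\item[(iii)] Let $\rho_i$ be the radius of $\Omega_i$. There are $0\le\chi_i\in C_0^\infty(\cB(x_i,3\rho_i/4))$ with $\sum_i\chi_i^2=1$, $\rho_i|\nabla\chi_i|+\rho_i^2|\Delta\chi_i|\le C$, and $\chi_k=1$ on $\Omega_k'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S=\R^3\setminus\bigcup_k\cB(R_k,r_k/8)$. Take a maximal family of points $x_j\in S$ for which the balls $\cB(x_j,r_j/200)$ are disjoint. For every $k$ we have $r_j\le r_k+|x_j-R_k|\le9|x_j-R_k|$. So any $y\in\Omega_j$ satisfies $|y-R_k|\ge\frac{11}{20}|x_j-R_k|>r_k/16$, which proves (i).

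On each $\Omega_i$ we have $r_i/2\le r\le3r_i/2$. The disjoint balls $\cB(x_j,r_j/200)$ for which $x\in\Omega_j$ therefore lie in $\cB(x,r(x))$ and have radii at least $r(x)/300$. Comparing volumes gives (ii), and in the same way shows that the family is locally finite.

If $x\in S$, maximality gives a $j$ with $200|x-x_j|\le r(x)+r_j\le2r_j+|x-x_j|$, so $|x-x_j|<\rho_j/2$. Hence the balls $\cB(x_i,\rho_i/2)$ cover $\R^3$. Put $\zeta_i(x)=\zeta((x-x_i)/\rho_i)$ and $\chi_i=\zeta_i(\sum_{i'}\zeta_{i'}^2)^{-1/2}$. The derivative bounds hold by (ii), since intersecting balls have comparable radii. On $\Omega_k'$ only $\zeta_k$ is nonzero.
\end{proof}

\begin{lemma}[Estimate on the Trace]
\label{lem.trace}
Let $T_i$ be self-adjoint and bounded below, and let $\psi\mapsto f_i$ be linear maps from the form domain of $H$ to that of $T_i$. If $\sum_i\|f_i\|_2^2=\|\psi\|_2^2$ and $(\psi,H\psi)\ge\sum_i(f_i,T_if_i)$, then $\Tr H_-^\gamma\le\sum_i\Tr(T_i)_-^\gamma$.
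\end{lemma}
\begin{proof}
For $\tau>0$ let $\mathcal N_\tau$ count the min-max values below $-\tau$. If each $f_i$ is orthogonal to the spectral subspace of $T_i$ for $(-\infty,-\tau)$, then $(\psi,H\psi)\ge-\tau\|\psi\|_2^2$. These are $\sum_i\mathcal N_\tau(T_i)$ linear conditions on $\psi$, so $\mathcal N_\tau(H)\le\sum_i\mathcal N_\tau(T_i)$. Now integrate against $\gamma\tau^{\gamma-1}d\tau$.
\end{proof}

\section{Pauli-Hardy-Lieb-Thirring Inequalities and Their Consequences}
We begin with the local inequality, from which the other upper bounds follow.

\begin{proof}[Proof of Theorem \ref{thm.local}]
We assume that the right side of \eqref{local} is finite.

\emph{Step 1: the weights.} Let $L\ge1$ be a constant, to be fixed in Step 3, and define
\begin{gather*}
w(x)\equiv\sup_{\rho\ge r(x)}\Big(\frac1{|\cB(x,\rho)|}\int_{\cB(x,\rho)}V_-^{3/(2s)}\Big)^{2s/3}\le V^*(x),\\
U\equiv\min\{r^{-2s},\,\delta^{-2s}+Lw\},\qquad U_i\equiv U(x_i),\qquad\mu_i\equiv r_i^{2s}U_i\in(0,1].
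\end{gather*}
On $\Omega_k$ we have $U=r^{-2s}$, so $\mu_k=1$. On $\Omega_j$, Lemma \ref{lem.cover}(i) gives $|\delta-\delta(x_j)|\le\frac9{20}\delta(x_j)$. If $x,y\in\Omega_j$ and $\rho\ge r(x)$, then $\cB(x,\rho)\subset\cB(y,2\rho)$ and $2\rho\ge r(y)$, so $w(x)\le4^sw(y)$. Consequently
\begin{gather}
cU_i\le U\le CU_i\quad\text{on }\Omega_i.
\label{slow}
\end{gather}
Using the bounded overlap, and then separating the sets where $r=\ell$ and $r=\delta_2$, we get
\begin{gather}
\sum_iU_i^\gamma\le C\int r^{-3}U^\gamma\le CL^\gamma\int\ell^{-3}\min\{\ell^{-2s},\delta^{-2s}+V^*\}^\gamma+C\int\delta_2^{-3-2s\gamma}.
\label{sumU}
\end{gather}
Where $R_k$ is the nearest center, $\delta_2(x)\ge\max(|x-R_k|,d_k/2)$. The last integral is therefore at most $C\sum_kd_k^{-2s\gamma}$. In particular $U$ is bounded, so the error terms below are summable.

\emph{Step 2: distributing the kinetic energy.} By Lemma \ref{lem.cover}, each of the functions $\sum_k1_{\Omega_k}$ and $\sum_k1_{\Omega_k'}+N_0^{-1}\sum_j\mu_j1_{\Omega_j}$ is at most $1$. Lemma \ref{lem.super}, applied to their average, gives
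\begin{gather}
\||\cP_A|^s\psi\|_2^2\ge\frac12\sum_k\left(E_\psi(\Omega_k)+E_\psi(\Omega_k')\right)+\frac1{2N_0}\sum_j\mu_jE_\psi(\Omega_j).
\end{gather}
We apply Theorem \ref{thm.ball} to each $\Omega_i$ with the cutoff $\chi_i$, and write $f_i=\chi_ie^{-i\theta_i}\psi$. We also apply it to $\Omega_k'$ with the cutoff $\zeta(16(x-R_k)/r_k)$, and there we discard the nonnegative term $h_{R_k}$. Both cutoffs centered at $R_k$ equal $1$ on $\Omega_k''$, so the two halves together supply the full Hardy term on that ball. With \eqref{slow} we obtain
\begin{gather*}
\||\cP_A|^s\psi\|_2^2\ge\sum_k\left(\frac14h_{R_k}[f_k]+C_s\int_{\Omega_k''}\frac{|\psi|^2}{\delta^{2s}}\right)+\sum_j\frac{\mu_j}{4N_0}\||p|^sf_j\|_2^2-C\int U|\psi|^2.
\end{gather*}
Outside $\bigcup_k\Omega_k''$ we have $r\le33\delta$, and hence $\delta^{-2s}\le CU$. Since $\sum_i|f_i|^2=|\psi|^2$, it follows that $(\psi,H\psi)\ge\sum_i(f_i,T_if_i)$, where
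\begin{align*}
T_k&\equiv\frac14\left(|p|^{2s}-\frac{C_s}{|x-R_k|^{2s}}\right)-(V_-+CU_k)1_{\Omega_k},\\
T_j&\equiv\frac{\mu_j}{4N_0}|p|^{2s}-(V_-+CU_j)1_{\Omega_j}.
\end{align*}

\emph{Step 3: the local operators.} We claim that
\begin{gather}
\Tr(T_i)_-^\gamma\le C\int_{\Omega_i}V_-^{\gamma+3/(2s)}\,dx+CU_i^\gamma.
\label{Ti}
\end{gather}
Note that $|\Omega_i|U_i^{3/(2s)}\le C\mu_i^{3/(2s)}$. If $\mu_i=1$, then \eqref{Ti} follows from \eqref{HLT}, which holds all the more without the Hardy term. If $\mu_j<1$, then $Lw(x_j)\le U_j$, and the H\"older and Sobolev inequalities give
\begin{gather*}
\int_{\Omega_j}V_-|f|^2\le C\|V_-\|_{L^{3/(2s)}(\Omega_j)}\||p|^sf\|_2^2\le Cr_j^{2s}w(x_j)\||p|^sf\|_2^2\le\frac{C\mu_j}L\||p|^sf\|_2^2,
\end{gather*}
with $C$ depending only on $s$. We fix $L$ so that this $C/L$ is at most $1/(8N_0)$. Then $T_j\ge\mu_j|p|^{2s}/(8N_0)-CU_j1_{\Omega_j}$, and \eqref{HLT} gives
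\begin{gather*}
\Tr(T_j)_-^\gamma\le C\mu_j^{-3/(2s)}|\Omega_j|U_j^{\gamma+3/(2s)}\le CU_j^\gamma.
\end{gather*}
This proves \eqref{Ti}. The theorem follows from Lemma \ref{lem.trace}, the bounded overlap and \eqref{sumU}.
\end{proof}

In the next two proofs we write $\mathcal E=\int|B|^q$. By Theorem \ref{thm.local} we may assume that $0<\mathcal E<\infty$, and we need only estimate the middle integral in \eqref{local}, which we call $I$.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Since $3+2s\gamma-2q\ge0$, Lemma \ref{lem.length} gives
\begin{gather*}
I\le\int\ell^{-3-2s\gamma}\le\mathcal E^{(3+2s\gamma-2q)/(2q-3)}\int\ell^{-2q}\le C\mathcal E^{2s\gamma/(2q-3)}.\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.second}]
The hypotheses say that $\vartheta\equiv(3+2s\gamma)/(2q)<1$ and $2s\gamma n>3$. Note also that $3/(2q)+1/n=1$. Define $\rho$ by $\mathcal E=K\rho^{3-2q}$. Then
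\begin{gather*}
I\le\int_{\delta<\rho}\ell^{-3-2s\gamma}+C\int_{\delta\ge\rho}\ell^{-3}\delta^{-2s\gamma}+C\int\ell^{-3}(V^*)^\gamma.
\end{gather*}
By H\"older's inequality and Lemma \ref{lem.length}, the first two terms are bounded by
\begin{gather*}
C\mathcal E^\vartheta(K\rho^3)^{1-\vartheta}+C\mathcal E^{3/(2q)}(K\rho^{3-2s\gamma n})^{1/n}=2CK\rho^{-2s\gamma}=2CK(\mathcal E/K)^{2s\gamma/(2q-3)}.
\end{gather*}
The third is at most $C\mathcal E^{3/(2q)}(\int(V^*)^{n\gamma})^{1/n}$. The Hardy-Littlewood maximal inequality with exponent $2s\gamma n/3>1$ gives $\int(V^*)^{n\gamma}\le C\int V_-^{n\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
Let $(A_0,\psi_0)$ be the zero mode of Theorem \ref{thm.zero}. For $M\ge2$ put $A_M(x)=\zeta(x/(2M))A_0(x)$, and let $\psi_M$ be $\zeta(x/M)\psi_0(x)$, normalized in $L^2$. Since $A_M=A_0$ near the support of $\psi_M$, the identity \eqref{commutator} and the decay of $\psi_0$ give
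\begin{gather*}
\|\cP_{A_M}^2\psi_M\|_2\le Ce^{-M/4},\qquad|\nabla\times A_M|\le C,\qquad\int_{|x|<1}|\psi_M|^2\ge c_0>0,
\end{gather*}
uniformly in $M$. By a \emph{cell} of type $(M,b)$ we mean a ball $\cB(y,2Mb)$ on which $A(x)=b^{-1}A_M((x-y)/b)$. On it $|B|\le Cb^{-2}$, and we attach to it the spinor $\psi_M((x-y)/b)$. Let $\phi$ be a linear combination of the spinors of disjoint cells of the same type. As $\cP_A^2$ is local, H\"older's inequality for the spectral measure gives
\begin{gather}
\||\cP_A|^s\phi\|_2^2\le\|\cP_A^2\phi\|_2^s\|\phi\|_2^{2-s}\le Cb^{-2s}e^{-sM/4}\|\phi\|_2^2.
\label{trial}
\end{gather}
In both constructions below, $A=0$ outside the cells.

(a) Given $\varepsilon>0$, choose $M$ so that the factor $Ce^{-sM/4}$ in \eqref{trial} is at most $c_0\varepsilon/2$. Take $N$ disjoint cells of type $(M,1)$. Let $V=-\varepsilon$ on the unit balls around their centers, and $V=0$ elsewhere. Then $H$ has at least $N$ min-max values at or below $-c_0\varepsilon/2$, so \eqref{main} would imply
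\begin{gather*}
N\varepsilon^\gamma\le CN\varepsilon^{\gamma+3/(2s)}+C(NM^3)^{2s\gamma/(2q-3)}.
\end{gather*}
The last exponent is less than $1$. Dividing by $N$ and letting $N\to\infty$, we get $1\le C\varepsilon^{3/(2s)}$, which is false for small $\varepsilon$.

(b) The hypothesis allows us to choose $\beta$ with $3/(2q)<\beta<1-2s\gamma/3$. For every large integer $m$ put $R=2^m$, and place at least $cR^{3-3\beta}m^{-6}$ disjoint cells of type $(m^2,R^\beta)$ in the shell $R<|x|<2R$. The resulting $A$ is smooth. Each shell contributes at most $CR^{3-2q\beta}$ to $\int|B|^q$, so $B\in L^q$. On the span of the spinors of one shell, \eqref{trial} gives, for large $m$,
\begin{gather*}
(\phi,H\phi)\le\left(Ce^{-sm^2/4}-C_s(2R)^{-2s}\right)\|\phi\|_2^2\le-cR^{-2s}\|\phi\|_2^2.
\end{gather*}
Hence $\Tr H_-^\gamma\ge cR^{3-3\beta-2s\gamma}m^{-6}$, and the right side tends to infinity with $m$.
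\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.stability}]
It suffices to treat $m=0$. As observed in \cite{DL}, $V_c$ is affine in each $Z_k$ separately, so we may assume that each $Z_k$ is $0$ or $Z\equiv2/(\pi\alpha)$. We delete the nuclei of charge zero; if none is left, there is nothing to prove.

The electrostatic inequality of Lieb and Yau \cite[Section III, Step A]{LiY}, with their parameter $\lambda=1/2$, implies
\begin{gather*}
V_c\ge-\sum_{i=1}^N\left(\frac Z{\delta(x_i)}+F(x_i)\right)+\frac{Z^2}4\sum_k\frac1{d_k}.
\end{gather*}
Here, if $R_k$ is the nucleus nearest to $x$,
\begin{gather*}
F(x)=\begin{cases}4/(3d_k)&\text{if }|x-R_k|\le d_k/4,\\(\sqrt{2Z}+1/2)\,|x-R_k|^{-1}&\text{otherwise.}\end{cases}
\end{gather*}
(For $K=1$ the inequality holds trivially, with $F=0$.) For $\alpha\le1$ we have $\alpha(\sqrt{2Z}+1/2)\le2$, so $\int(\alpha F)^4\le C\sum_kd_k^{-1}$. We use the Pauli principle and then Theorem \ref{thm.main} with $s=1/2$, $\gamma=1$, $q=2$, recalling that $C_{1/2}=2/\pi$:
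\begin{align*}
\sum_{i=1}^N|\cP_{A,i}|+\alpha V_c&\ge-\Tr\left(|\cP_A|-\frac2{\pi\delta}-\alpha F\right)_-+\frac1{\pi^2\alpha}\sum_k\frac1{d_k}\\
&\ge\left(\frac1{\pi^2\alpha}-C\right)\sum_k\frac1{d_k}-C\int|B|^2\,dx.
\end{align*}
The constant $C$ is universal, so $\alpha_0=\min\{1,(8\pi C)^{-1}\}$ has the required property.
\end{proof}

\appendix
\section{Appendix: Exponentially Decaying Zero Modes}
Loss and Yau \cite{LoY} observed that a nowhere vanishing spinor with divergence-free spin density is a zero mode for some vector potential. We apply their observation to a spin density that decays exponentially.

\begin{theorem}[A Localized Zero Mode in a Bounded Field]
\label{thm.zero}
There are a smooth real vector field $A_0$, bounded together with all its derivatives, and a smooth, nowhere vanishing spinor $\psi_0$, such that $\cP_{A_0}\psi_0=0$ and $|\psi_0|+|\nabla\psi_0|\le Ce^{-|x|}$.
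\end{theorem}
\begin{proof}
Inner products in this proof are those of $\mathbb C^2$. The unit vector field $W=(\sin x_3,\cos x_3,0)$ satisfies $\nabla\times W=W$. It equals $(\xi,\sigma\xi)$ for the unit spinor $\xi=2^{-1/2}(1,W_1+iW_2)^T$. Put
\begin{gather*}
Y=W-2\nabla\langle x\rangle\times W,\qquad\Phi=\frac{(|Y|+\sigma\cdot Y)\xi}{\sqrt{2(|Y|+1)}},\qquad\psi_0=e^{-\langle x\rangle}\Phi.
\end{gather*}
Since $Y\cdot W=1$, we have $|Y|\ge1$ and $|\Phi|^2=|Y|$. Thus $\Phi$ is smooth, is bounded together with all its derivatives, and satisfies $|\Phi|\ge1$. From $\sigma\cdot Y\,\Phi=|Y|\Phi$ we get $(\Phi,\sigma\Phi)=Y$. Therefore
\begin{gather*}
(\psi_0,\sigma\psi_0)=e^{-2\langle x\rangle}Y=\nabla\times\left(e^{-2\langle x\rangle}W\right)
\end{gather*}
is divergence-free.

At each point, the spinors $i\psi_0,\sigma_1\psi_0,\sigma_2\psi_0,\sigma_3\psi_0$ form an orthogonal basis of $\mathbb C^2$ as a real space with inner product $\re(\cdot,\cdot)$. The spinor $\sigma\cdot p\,\psi_0$ has no component along the first, because
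\begin{gather*}
\re(i\psi_0,\sigma\cdot p\,\psi_0)=-\tfrac12\nabla\cdot(\psi_0,\sigma\psi_0)=0.
\end{gather*}
Hence $\sigma\cdot p\,\psi_0=\sigma\cdot A_0\,\psi_0$, where $(A_0)_l=|\psi_0|^{-2}\re(\sigma_l\psi_0,\sigma\cdot p\,\psi_0)$. The exponential factors cancel in this quotient, so $A_0$ and all its derivatives are bounded.
\end{proof}

\end{document}
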